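\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{There is no $k$th power Diophantine quadruple for $k \ge 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003, Bugeaud and Dujella proved that for $k\ge177$ one cannot find four distinct positive integers such that the product of any two of them is one less than a $k$th power. We reduce such a quadruple to a coupled pair of binomial equations, which we study by Hermite--Pad\'e approximation and local arguments. This shows that no quadruple exists for any $k\ge7$, and that no quintuple exists for $k=5$. In view of a recent preprint on the case of squares, the existence of quadruples remains undecided only for $k=3$ and $k=5$.
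\end{abstract}

\maketitle

{
  \hypersetup{linkcolor=black}
  \tableofcontents
}

\section{Introduction}

A set of positive integers is a \emph{$k$th power Diophantine tuple} if $ab+1$ is a perfect $k$th power whenever $a$ and $b$ are distinct elements of the set. For $k=2$ there are infinitely many quadruples, such as Fermat's $\{1,3,8,120\}$. For higher powers we have the following question.

\begin{problem}
    \label{problem}
    \textit{(The problem of Diophantus for higher powers)} Let $k\ge3$. Are there positive integers $a<b<c<d$ such that
    \[
        ab+1,\quad ac+1,\quad ad+1,\quad bc+1,\quad bd+1,\quad cd+1
    \]
    are all perfect $k$th powers?
\end{problem}

Triples do occur, for example $\{2,171,25326\}$ for $k=3$ and $\{1352,9539880,9768370\}$ for $k=4$. Write $C_k$ for the largest size of a $k$th power Diophantine tuple. Following work of Gyarmati \cite{Gyarmati}, Bugeaud and Dujella \cite{BD} used linear forms in logarithms and Evertse's results on Thue inequalities \cite{Evertse} to obtain
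\[
    C_3\le7,\qquad C_4,C_5\le5,\qquad C_k\le4\quad(6\le k\le176),\qquad C_k\le3\quad(k\ge177).
\]
Their paper states $C_5\le4$, but B\'erczes, Dujella, Hajdu, and Luca \cite{BDHL} observed that the argument gives only $C_5\le5$. He, Togb\'e, and Ziegler \cite{HTZ} proved that $C_2=4$, so that $C_k\le4$ for all even $k$. Very recently, Dujella, Kazalicki, and Slijep\v{c}evi\'c \cite{DKS} gave a computer-assisted proof that all quadruples with $k=2$ are regular. As we explain in Section~\ref{sec-cases}, this disposes of Problem~\ref{problem} for even $k$. For odd $k$ we know of no improvement on the threshold $177$; see also the account in \cite{FS}.

More is known when the smallest element has a special form. Bugeaud \cite{Bugeaud} showed that a triple containing $1$ must have $k\le74$, and Bennett \cite{Bennett07} excluded such triples for all $k\ge3$. Fuchs and Sch\"onauer \cite{FS} extended this to triples whose smallest element is a $k$th power. For the analogous problem with $ab+n$ in place of $ab+1$, see Croot and Yip \cite{CY} and the references there.

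A quadruple gives two equations with the same coefficients,
\begin{align*}
    bs^k-at^k&=b-a,\\
    bx^k-ay^k&=b-a.
\end{align*}
The hypergeometric method of Thue and Siegel uses the smaller solution to rule out the larger one. In its usual two-term form it needs $ac$ to exceed a power of $b$ with exponent greater than one, and nothing prevents $c$ from being close to $b$. We use instead the three-term case of Mahler's approximations to binomial functions \cite{Mahler}. The arithmetic of these approximations was studied by Chudnovsky \cite{Chudnovsky} and by Bennett \cite{Bennett01}, who applied them to $|ax^n-by^n|=1$. As in Evertse's work on cubic forms \cite{EvertseCubic}, we show by induction that the second solution exceeds every bound.

The main difficulty is to prove that the approximating forms do not vanish. The customary determinant argument shows that one of three neighbouring forms is non-zero, and for small $k$ the resulting loss is too great. We arrange the induction so that at every stage the form is dominated by its remainder term. That term is a divided difference of an exponential function, and so has an explicit lower bound. This treats every triple $\{a,b,c\}$ satisfying one inequality. Congruences and two short continued fractions then show that the inequality always holds. No computer search is required.

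We prove the following theorems.

\begin{theorem}
    \label{main}
    For $k\ge7$ there is no $k$th power Diophantine quadruple. That is, $C_k\le3$ for all $k\ge7$.
\end{theorem}

\begin{theorem}
    \label{main-five}
    There is no fifth power Diophantine quintuple. That is, $C_5\le4$.
\end{theorem}

Neither theorem depends on \cite{DKS}. We do not resolve Problem~\ref{problem} for $k=3$ or $k=5$.

\section{Reduction step}

Let $k\ge3$. In this section and the next, $a<b<c<d$ and $s,t,x,y$ are positive integers satisfying
\begin{equation}
    \label{system}
    ac+1=s^k,\qquad bc+1=t^k,\qquad ad+1=x^k,\qquad bd+1=y^k.
\end{equation}
Eliminating $c$ and $d$ gives $bs^k-at^k=bx^k-ay^k=b-a$. Put
\[
    U=bs^k,\qquad V=at^k,\qquad Y=sy,\qquad Z=tx,
\]
and
\[
    \lambda=\log\frac{U}{V},\qquad \mu=\log\frac{bx^k}{ay^k},\qquad \rho=\frac{b}{s^k}.
\]
We have $\rho<1$ since $b<c<s^k$. It follows from the definitions that
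\begin{equation}
    \label{ratios}
    \frac VU=e^{-\lambda},\qquad \frac ZY=e^{(\mu-\lambda)/k}.
\end{equation}

\begin{lemma}
    \label{basic}
    We have
    \begin{gather}
        0<\mu<\lambda<\frac{b-a}{V}<s^{-k}, \label{basic-1}\\
        U\lambda^2<\rho, \qquad U\lambda<2b, \label{basic-2}\\
        \mu Y^k<b\lambda^{-1}<\lambda^{-2}. \label{basic-3}
    \end{gather}
\end{lemma}

\begin{proof}
    From
    \[
        e^\lambda=1+\frac{b-a}{at^k},\qquad e^\mu=1+\frac{b-a}{ay^k},
    \]
    and $t<y$, we get $0<\mu<\lambda<(b-a)/V$. Since $b<c$,
    \[
        (b-a)s^k=abc+b-a^2c-a<abc+a=V.
    \]
    This proves \eqref{basic-1}. Next, $\lambda<2\sinh(\lambda/2)=(b-a)/\sqrt{UV}$, so that
    \[
        U\lambda^2<\frac{(b-a)^2}{V}<\frac{b-a}{s^k}<\rho.
    \]
    Also $U<2V$ by \eqref{basic-1}, and hence $U\lambda<2(b-a)$. Finally $\mu<b/y^k$, so $\mu Y^k<bs^k$, and \eqref{basic-3} follows from $b<s^k<\lambda^{-1}$.
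\end{proof}

The induction will start from the following form of the gap principle of \cite{Gyarmati} and \cite{BD}.

\begin{lemma}
    \label{gap}
    We have $bd+1>k^k(ac+1)^{k-1}$ and $\mu<k^{-k}\lambda^{k-2}$.
\end{lemma}

\begin{proof}
    By \eqref{ratios} and \eqref{basic-1}, $Y-Z$ is a positive integer, and
    \[
        1\le Y-Z=Y\left(1-e^{(\mu-\lambda)/k}\right)<\frac{Y\lambda}{k}.
    \]
    Thus $Y>k/\lambda>ks^k$, which gives $y>ks^{k-1}$ and the first claim. The second follows from $Y>k/\lambda$ and \eqref{basic-3}.
\end{proof}

\section{The hypergeometric method}

Let $m\in\{2,3\}$ and assume $k\ge2m+1$. We will take $m=3$ when $k\ge7$ and $m=2$ when $k=5$. For an integer $n\ge1$, let
\[
    E_n=\{kh+i: 0\le h\le n,\ 0\le i\le m-1\},\qquad \sigma=\#E_n-1=mn+m-1.
\]
Whenever we write $\nu=kh+i\in E_n$, the integers $h$ and $i$ lie in these ranges. Define
\[
    P_\nu=\prod_{\substack{\nu'\in E_n\\ \nu'\ne\nu}}(\nu-\nu'),\qquad
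    L_n=\lcm\{|P_\nu|:\nu\in E_n\},\qquad
    K_n=\frac{L_n}{k^\sigma\sigma!},\qquad M_n=\frac{\sigma!}{n!^m}.
\]
Up to normalization, Mahler's form \cite{Mahler} evaluated at our two solutions is
\begin{equation}
    \label{form}
    \Phi_n=\sum_{\nu=kh+i\in E_n}\frac1{P_\nu}\left(\frac VU\right)^h\left(\frac ZY\right)^i.
\end{equation}
We prove everything that we need about it, beginning with the size and the denominators of its coefficients. For $\nu=kh+i$, grouping the $\nu'$ by their residue $i'$ modulo $k$ gives
\begin{equation}
    \label{blocks}
    |P_\nu|=\prod_{i'=0}^{m-1}F_{i-i'},
\end{equation}
where
\[
    F_0=k^nh!\,(n-h)!,\qquad
    F_\delta=|\delta|\prod_{j=1}^h(kj+\delta)\prod_{j=1}^{n-h}(kj-\delta)\quad(\delta\ne0).
\]

\begin{lemma}
    \label{size}
    We have
    \[
        \sum_{\nu=kh+i\in E_n}\frac{i}{|P_\nu|}\le\frac{(m-1)2^{mn}}{k^{mn}n!^m}.
    \]
\end{lemma}

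\begin{proof}
    Let $\delta\ne0$. In one of the two products defining $F_\delta$, every factor exceeds $kj$. Therefore
    \[
        F_\delta\ge|\delta|\,F_0\prod_{j=1}^n\left(1-\frac{|\delta|}{kj}\right).
    \]
    Since $k\ge2m+1$, we have $\sum_{i'}|i-i'|<k/2$. We also have $\prod_{i'\ne i}|i-i'|\ge i$. Hence
    \[
        |P_\nu|\ge i\,F_0^m\prod_{j=1}^n\left(1-\frac1{2j}\right)
        =i\,k^{mn}n!^m\binom nh^{-m}4^{-n}\binom{2n}{n}.
    \]
    The lemma follows on summing over $1\le i\le m-1$ and $0\le h\le n$, because
    \[
        \sum_{h=0}^n\binom nh^m\le2^{(m-2)n}\sum_{h=0}^n\binom nh^2=2^{(m-2)n}\binom{2n}{n}. \qedhere
    \]
\end{proof}

Let $\Lambda(z)$ be the least common multiple of the positive integers not exceeding $z$. Rosser and Schoenfeld \cite[Theorem 12]{RS} proved that $\log\Lambda(z)<1.03883z$ for all $z>0$. We use this in the form
\begin{equation}
    \label{chebyshev}
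    \Lambda(z)<e^{1.04z}.
\end{equation}

\begin{lemma}
    \label{denominator}
    Put $W=kn+m-1$. Then $L_n$ divides
    \[
        k^n\,n!^m\prod_{l=1}^{m-1}\Lambda(W/l).
    \]
\end{lemma}

\begin{proof}
    Fix $\nu\in E_n$ and a prime $p$. We compare $p$-adic valuations $v_p$.

    Suppose first that $p\nmid k$. For $Q=p^j$ with $j\ge1$, let $N_Q$ be the number of $\nu'\in E_n\setminus\{\nu\}$ with $\nu'\equiv\nu\pmod Q$, so that $v_p(P_\nu)=\sum_QN_Q$. The set $E_n$ is a union of $m$ progressions of length $n+1$ and difference $k$. Each meets a residue class modulo $Q$ at most $\lfloor n/Q\rfloor+1$ times, so $N_Q\le m\lfloor n/Q\rfloor+m-1$. Since $E_n\subset[0,W]$, we also have $N_Q\le\lfloor W/Q\rfloor$. Thus
    \[
        N_Q\le m\lfloor n/Q\rfloor+\#\{l:1\le l\le m-1,\ Q\le W/l\},
    \]
    and summing over $Q$ gives the required bound.

    Now suppose that $p\mid k$. In \eqref{blocks}, the factor $F_0$ divides $k^nn!$, and $F_\delta$ is prime to $p$ unless $p\mid\delta$. So we are done unless $p=2$ and $m=3$, in which case there is at most one factor $F_\delta$ with $\delta=\pm2$. This factor is $2^{n+1}$ times the product of the numbers $|(k/2)j+\delta/2|$, where $j$ runs over $n+1$ consecutive integers in $[-n,n]$. These numbers lie in $[1,W/2]$, and for each power $Q\ge2$ of $2$, at most $\lfloor n/Q\rfloor+1$ of them are divisible by $Q$. Hence
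    \[
        v_2(F_\delta)\le n+1+v_2(n!)+v_2(\Lambda(W/2)).
    \]
    It remains to check that $n+1\le v_2(n!)+v_2(\Lambda(W))$. The number $w=n-v_2(n!)$ is the sum of the binary digits of $n$. Therefore $2^{w+1}\le2(n+1)\le W$, as required.
\end{proof}

We now define the thresholds
\begin{equation}
    \label{tau}
    \tau_n=\frac{\lambda^{mn+m-1}e^{-\lambda(n+1)}}{2(m-1)k^{m-2}2^{mn}M_n}\qquad(n\ge1).
\end{equation}
Since $\tau_n\to0$ and $\mu>0$, we reach a contradiction if we can show that $\mu\le\tau_n$ for every $n$. The next proposition supplies the inductive step.

\begin{prop}
    \label{step}
    If $\mu\le\tau_n$, then $\Phi_n\neq0$ and
    \[
        Y^{-(m-1)}\le\tfrac32K_nU^n\lambda^{mn+m-1}.
    \]
\end{prop}

\begin{proof}
    By \eqref{ratios} and \eqref{form},
    \[
        \Phi_n=\sum_{\nu=kh+i\in E_n}\frac{e^{-\lambda\nu/k}e^{\mu i/k}}{P_\nu}.
    \]
    We compare this with
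    \[
        R_n=\sum_{\nu\in E_n}\frac{e^{-\lambda\nu/k}}{P_\nu},
    \]
    which is the divided difference of $f(z)=e^{-\lambda z/k}$ at the $\sigma+1$ points of $E_n$. By the mean value theorem for divided differences, $R_n=f^{(\sigma)}(\zeta)/\sigma!$ for some $\zeta\in[0,k(n+1)]$. Therefore
    \begin{equation}
        \label{remainder}
        \frac{\lambda^\sigma e^{-\lambda(n+1)}}{k^\sigma\sigma!}\le|R_n|\le\frac{\lambda^\sigma}{k^\sigma\sigma!}.
    \end{equation}
    Since $\mu<\lambda$ and $i\le\nu$, we have
    \[
        0\le e^{-\lambda\nu/k}\left(e^{\mu i/k}-1\right)\le\frac{\mu i}{k}e^{(\mu i-\lambda\nu)/k}\le\frac{\mu i}{k}.
    \]
    Lemma~\ref{size} and the hypothesis $\mu\le\tau_n$ now give
    \[
        |\Phi_n-R_n|\le\frac{\tau_n(m-1)2^{mn}}{k^{mn+1}n!^m}
        =\frac{\lambda^\sigma e^{-\lambda(n+1)}}{2k^\sigma\sigma!}\le\frac12|R_n|.
    \]
    Hence $0<|\Phi_n|\le\frac32|R_n|$. On the other hand, \eqref{form} shows that $L_nU^nY^{m-1}\Phi_n\in\Z$. This integer has absolute value at least $1$, and the result follows from \eqref{remainder}.
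\end{proof}

For $k\ge7$, put
\[
    \Omega=\frac{s^{k-6}}{\rho}=\frac{s^{2k-6}}{b},\qquad
    \Omega_k=\begin{cases}325&\text{if }k=7,\\[1mm] \dfrac{4.76^k}{7k^2}&\text{if }k\ge8.\end{cases}
\]
Note that $\Omega$ does not depend on $d$.

\begin{prop}
    \label{criterion}
    If $k\ge7$ and \eqref{system} holds with $s\ge3$, then $\Omega<\Omega_k$.
\end{prop}

\begin{proof}
    Suppose that $\Omega\ge\Omega_k$, and take $m=3$. We show by induction that $\mu\le\tau_n$ for all $n\ge1$.

    The sequence $u_n=(3n+2)!/(n!^3(n+1)27^n)$ satisfies
    \[
        u_0=2,\qquad \frac{u_{n+1}}{u_n}=1+\frac{2}{9(n+1)(n+2)}.
    \]
    Hence $2\le u_n<2e^{2/9}<5/2$, that is,
    \begin{equation}
        \label{M-bounds}
        2(n+1)27^n\le M_n<\tfrac52(n+1)27^n.
    \end{equation}
    By \eqref{basic-1} we have $\lambda<3^{-7}$. So for $n\ge0$,
    \begin{equation}
        \label{tau-bound}
        \frac{\lambda^{3n+5}}{\tau_{n+1}}<2160k(n+2)e^{2\lambda}\left(216e^{\lambda}\right)^n<2200k(n+2)217^n.
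    \end{equation}
    In particular $\tau_1>\lambda^5/(4400k)$, whereas Lemma~\ref{gap} gives $\mu<\lambda^5/(7^6k)$. Thus $\mu\le\tau_1$.

    Now assume that $\mu\le\tau_n$ for some $n\ge1$, and put $T_n=(\mu/\tau_{n+1})^{2/k}$. We must show that $T_n\le1$. Proposition~\ref{step} and \eqref{basic-2} give
    \[
        Y^{-2}\le\tfrac32K_n\rho^n\lambda^{n+2}.
    \]
    Combining this with \eqref{basic-3} and \eqref{tau-bound}, we obtain
    \begin{align*}
        T_n&<\left(2200k(n+2)217^n\right)^{2/k}\lambda^{-(6n+14)/k}\,Y^{-2}\\
        &\le\tfrac32K_n\left(2200k(n+2)217^n\right)^{2/k}\rho^n\lambda^{((k-6)n+2(k-7))/k}.
    \end{align*}
    The exponent of $\lambda$ is positive. Using $\lambda<s^{-k}$ and $s\ge3$, we find that
    \begin{equation}
        \label{T-bound}
        T_n<\tfrac32K_n\left(2200k(n+2)217^n\right)^{2/k}\,9^{7-k}\,\Omega_k^{-n}.
    \end{equation}
    Since $e^{1.56}<4.76$, Lemma~\ref{denominator} together with \eqref{chebyshev} and \eqref{M-bounds} gives
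    \[
        \tfrac32K_n\le\frac{3\Lambda(kn+2)\Lambda(kn/2+1)}{2k^{2n+2}M_n}
        <\frac{3\cdot4.76^{kn+2}}{4k^{2n+2}(n+1)27^n}
        <\frac{17}{k^2(n+1)}\left(\frac{4.76^k}{27k^2}\right)^n.
    \]
    Therefore
    \begin{equation}
        \label{T-final}
        T_n<A_k\,\frac{(n+2)^{2/k}}{n+1}\left(\frac{B_k}{\Omega_k}\right)^n,
    \end{equation}
    where
    \[
        A_k=\frac{17\,(2200k)^{2/k}}{9^{k-7}k^2},\qquad B_k=\frac{217^{2/k}\,4.76^k}{27k^2}.
    \]

    If $k\ge8$, then $A_k\le A_8<0.35$ and $(n+2)^{2/k}<n+1$. Also $B_k<\Omega_k$, because $217^{1/4}<27/7$. Hence $T_n<1$.

    If $k=7$, then $A_7<5.5$ and $B_7<195=0.6\,\Omega_7$. The right-hand side of \eqref{T-final} decreases with $n$, so for $n\ge2$,
    \[
        T_n<5.5\cdot\frac{4^{2/7}}{3}\cdot0.6^2<0.99.
    \]
    For $k=7$ and $n=1$ we use the exact denominator. Here $E_1=\{0,1,2,7,8,9\}$, and $|P_\nu|$ takes the values $1008$, $336$, and $420$. Thus $L_1=5040$ and $K_1=42/7^5<1/400$. By \eqref{T-bound},
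    \[
        T_1<\frac{3}{800}\cdot\frac{(46200\cdot217)^{2/7}}{325}<\frac{3\cdot101}{800\cdot325}<1.
    \]
    This completes the induction, and contradicts $\mu>0$.
\end{proof}

For fifth powers, the two-term forms give the following weaker restriction.

\begin{prop}
    \label{criterion-five}
    If \eqref{system} holds with $k=5$, then $s^3<100b$.
\end{prop}

\begin{proof}
    Suppose that $s^3\ge100b$, and take $m=2$. By \eqref{basic-1},
    \[
        \lambda<\frac1{32},\qquad b\lambda<1,\qquad b^5\lambda^3<10^{-10}.
    \]
    Lemma~\ref{gap} gives $\mu<\lambda^3/3125<\lambda^3e^{-2\lambda}/48=\tau_1$.

    Assume that $\mu\le\tau_n$ for some $n\ge1$. We have $4^n\le M_n\le(2n+1)4^n$, so Lemma~\ref{denominator} and \eqref{chebyshev} give
    \[
        \tfrac32K_n\le\frac{3\Lambda(5n+1)}{2\cdot5^{n+1}4^n}<\frac{3e^{1.04}}{10}\left(\frac{e^{5.2}}{20}\right)^n<10^n.
    \]
    By Proposition~\ref{step} and \eqref{basic-2}, we get $Y^{-1}<(20b)^n\lambda^{n+1}$. Then \eqref{basic-3} yields
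    \[
        \mu<b(20b)^{5n}\lambda^{5n+4}.
    \]
    On the other hand,
    \[
        \frac{\lambda^{2n+3}}{\tau_{n+1}}\le2(2n+3)16^{n+1}e^{(n+2)/32}<3000^n.
    \]
    Since $3000\cdot20^5<10^{10}$, it follows that
    \[
        \frac{\mu}{\tau_{n+1}}<b\lambda\left(10^{10}b^5\lambda^3\right)^n<1.
    \]
    So $\mu\le\tau_n$ for all $n\ge1$, which is impossible.
\end{proof}

\section{Local constraints and small triples}

We have not yet used the condition on $ab+1$. In this section we show that it forces $\Omega\ge\Omega_k$. Let $k\ge7$, and let $a<b<c$ be a $k$th power Diophantine triple, say
\begin{equation}
    \label{triple}
    ab+1=r^k,\qquad ac+1=s^k,\qquad bc+1=t^k,\qquad 2\le r<s<t.
\end{equation}
The following result allows us to assume that $a\ge2$.

\begin{theorem}
    \label{bennett}
    \cite{Bennett07} For $k\ge3$, no $k$th power Diophantine triple contains $1$.
\end{theorem}

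\begin{lemma}
    \label{local}
    Put $g=s-r$.
    \begin{enumerate}
        \item If $k$ is prime to $\varphi(a)$, then $r\equiv s\equiv1\pmod a$, and so $g\ge a$. In particular, $g\ge2$ if $a=2$.
        \item If $a=3$ and $g=1$, then $r\equiv1\pmod3$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By \eqref{triple}, $r^k\equiv s^k\equiv1\pmod a$. In the first case, the $k$th power map is injective on $(\Z/a\Z)^\times$. In the second, neither $r$ nor $r+1$ is divisible by $3$.
\end{proof}

\begin{lemma}
    \label{approximation}
    We have $t<rs$,
    \begin{equation}
        \label{a-lower}
        a>\left(1-r^{-k}\right)\left(\frac{rs}{t}\right)^{k/2},
    \end{equation}
    and
    \begin{equation}
        \label{a-approx}
        0<\frac{rs}{t}-a^{2/k}<\frac{2a^{2/k}}{k(r^k-1)}.
    \end{equation}
\end{lemma}

\begin{proof}
    The identity $a^2(t^k-1)=(r^k-1)(s^k-1)$ can be written as
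    \[
        \left(\frac{rs}{t}\right)^k=a^2\,\frac{1-t^{-k}}{(1-r^{-k})(1-s^{-k})}.
    \]
    As $r<s<t$, the right-hand side lies strictly between $a^2$ and $a^2(1-r^{-k})^{-2}$. This gives $t<rs$ and \eqref{a-lower}. For \eqref{a-approx}, take $k$th roots and use $(1+z)^{2/k}\le1+2z/k$ with $z=1/(r^k-1)$.
\end{proof}

\begin{lemma}
    \label{continued-fractions}
    Let $\theta=4^{1/7}$ or $\theta=9^{1/7}$. If $p,q\in\Z$ and $1\le q<49070$, then
    \[
        \left|\theta-\frac pq\right|>\frac1{29q^2}.
    \]
\end{lemma}

\begin{proof}
    The continued fraction expansions begin
    \begin{align*}
        4^{1/7}&=1.219013654204\ldots=[1;4,1,1,3,3,2,2,1,2,1,3,4,\ldots],\\
        9^{1/7}&=1.368738106642\ldots=[1;2,1,2,2,8,3,6,27,\ldots].
    \end{align*}
    The convergents ending at the last displayed partial quotients have denominators $49070$ and $85657$ respectively. Write $p_j/q_j$ for the convergents, and choose $j$ with $q_j\le q<q_{j+1}$. No displayed partial quotient exceeds $27$, so $q_{j+1}\le28q_j$. By the best approximation property of convergents,
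    \[
        |q\theta-p|\ge|q_j\theta-p_j|>\frac1{q_j+q_{j+1}}\ge\frac1{29q}. \qedhere
    \]
\end{proof}

\begin{prop}
    \label{triples}
    For $k\ge7$, every triple \eqref{triple} satisfies $\Omega=s^{2k-6}/b\ge\Omega_k$.
\end{prop}

\begin{proof}
    By Theorem~\ref{bennett}, $a\ge2$. For fixed $g$, the function $z\mapsto(z+g)^{2k-6}/z^k$ on $z>0$ decreases up to $z=kg/(k-6)$ and increases afterwards. Since $b<r^k/a$, we get
    \begin{equation}
        \label{omega-lower}
        \Omega>\frac{as^{2k-6}}{r^k}\ge a\,g^{k-6}\gamma_k,\qquad\text{where}\quad
        \gamma_k=\frac{(2k-6)^{2k-6}}{k^k(k-6)^{k-6}}.
    \end{equation}
    The numerical values that we need are collected in Table~\ref{constants}.

    \begin{table}[ht]
        \begin{tabular}{|c|c|c|c|c|}
            \hline
            $k$ & $7$ & $8$ & $9$ & $10$\\
            \hline
            lower bound for $\gamma_k$ & $20.37$ & $149$ & $852$ & not used\\
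            upper bound for $\Omega_k$ & $325$ & $589$ & $2213$ & $8531$\\
            \hline
        \end{tabular}
        \medskip
        \caption{Bounds for $\gamma_k$ and $\Omega_k$}
        \label{constants}
    \end{table}

    \emph{The case $k\ge10$.} Suppose first that $s\ge4$. Since $k/(k-6)\le3$, the monotonicity above gives
    \[
        \Omega>\frac{2s^{2k-6}}{(s-1)^k}\ge\frac{2\cdot4^{2k-6}}{3^k}.
    \]
    If instead $s=3$, then $r=2$ and $t\le5$, so \eqref{a-lower} gives
    \[
        \Omega>0.99\left(\frac65\right)^{k/2}\frac{3^{2k-6}}{2^k}.
    \]
    At $k=10$ these two lower bounds exceed $9000$ and $11000$ respectively, and so both exceed $\Omega_{10}$. When $k$ increases by one, they are multiplied by $16/3$ and by $4.5\sqrt{1.2}>4.9$, while $\Omega_k$ is multiplied by less than $4.76$. Hence $\Omega>\Omega_k$ for all $k\ge10$.

    \emph{The case $k=9$.} By Lemma~\ref{local}, either $a\ge3$ or $g\ge2$. Thus $ag^3\ge3$, and $\Omega>3\cdot852>\Omega_9$.

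    \emph{The case $k=8$.} If $ag^2\ge4$, then $\Omega>4\cdot149>\Omega_8$. By Lemma~\ref{local}, the only other possibility is $a=3$, $s=r+1$, and $r\equiv1\pmod3$. If $r\ge10$, then
    \[
        \Omega>\frac{3\cdot11^{10}}{10^8}>778>\Omega_8.
    \]
    If $r=4$ or $r=7$, then \eqref{a-approx} gives $1.316<rs/t<1.318$. As $rs=20$ or $rs=56$, this means that $15<t<16$ or $42<t<43$, which is impossible.

    \emph{The case $k=7$.} If $ag\ge16$, then $\Omega>16\cdot20.37>325$. So suppose that $ag\le15$. Then $7\nmid\varphi(a)$, and Lemma~\ref{local} gives $g\ge a$ and $r\equiv s\equiv1\pmod a$. Hence $a\in\{2,3\}$ and $r\ge3$.

    Assume towards a contradiction that $\Omega<325$. By \eqref{omega-lower}, $s^8/r^7<163$. This implies that $s<163$ and $s<2r$, so that $t<rs<163^2<49070$ and $t<2r^2$. Lemma~\ref{continued-fractions} and \eqref{a-approx} now give
    \[
        \frac{1}{116r^4}<\frac1{29t^2}<\frac{rs}{t}-a^{2/7}<\frac{2\cdot1.37}{7(r^7-1)}<\frac{0.4}{r^7}.
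    \]
    Thus $r^3<46.4$, so $r=3$ and $s\ge5$. But then $s^8/r^7\ge5^8/3^7>178$, a contradiction.
\end{proof}

\section{The cases \texorpdfstring{$k\ge7$}{k at least 7} and \texorpdfstring{$k=4,5,6$}{k=4,5,6}}
\label{sec-cases}

\begin{proof}[Proof of Theorem~\ref{main}]
    Let $k\ge7$, and suppose that $a<b<c<d$ is a $k$th power Diophantine quadruple. Then \eqref{system} and \eqref{triple} both hold, and $s>r\ge2$. Proposition~\ref{criterion} gives $\Omega<\Omega_k$, while Proposition~\ref{triples} gives $\Omega\ge\Omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-five}]
    Suppose that $a<b<c_0<c<d$ is a fifth power Diophantine quintuple. Lemma~\ref{gap}, applied to $a<b<c_0<c$, gives
    \[
        bc+1>5^5(ac_0+1)^4>5^5b^4+1.
    \]
    Hence $s^5=ac+1>5^5b^3$, and so $s^3>125b$. This contradicts Proposition~\ref{criterion-five} applied to $a<b<c<d$.
\end{proof}

For $k=4$ and $k=6$ we appeal to the main theorem of the preprint \cite{DKS}. It is used only in the corollary that follows it.

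\begin{theorem}
    \label{regular}
    \cite[Theorem 1.1]{DKS} If $a<b<c<d$ is a Diophantine quadruple with $k=2$, then
    \[
        d=a+b+c+2abc+2\sqrt{(ab+1)(ac+1)(bc+1)}.
    \]
\end{theorem}

\begin{corollary}
    Granting Theorem~\ref{regular}, there is no $k$th power Diophantine quadruple for any $k\ge4$ with $k\ne5$. In particular, $C_4=3$.
\end{corollary}

\begin{proof}
    By Theorem~\ref{main} we may take $k\in\{4,6\}$. A $k$th power is then a square, so Theorem~\ref{regular} gives $d<11abc$. However, Lemma~\ref{gap} gives $bd>256a^3c^3$, and hence $d>256abc$. The fourth power triple in the introduction shows that $C_4\ge3$.
\end{proof}

\section{Conclusions}

We have answered Problem~\ref{problem} in the negative for every $k\ge7$, and we have established the bound $C_5\le4$ that was stated in \cite{BD}. With Theorem~\ref{regular}, the exponents that remain are $k=3$ and $k=5$.

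The threshold $7$ can be read off from the proof of Proposition~\ref{criterion}. When $a$ is bounded and $c$ is comparable with $b$, passing from $n$ to $n+1$ improves the upper bound for $\mu$ by a factor of about $\lambda^{k/2}$, while $\tau_n$ decreases by a factor of about $\lambda^3$. The induction therefore sustains itself when $k>6$, and sharper numerical constants alone would not extend it to $k=5$. For that exponent, Proposition~\ref{criterion-five} shows that any quadruple $a<b<c<d$ must satisfy $ac+1<(100b)^{5/3}$. For cubes we have not improved on the bound $C_3\le7$.

\end{document}
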